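\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\sn}{\par\smallskip\noindent}
\newcommand{\mn}{\par\medskip\noindent}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\trc}{\operatorname{tr.c}}
\newcommand{\Trc}{\operatorname{Tr.c}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\MA}{\mathrm{MA}_{\aleph_1}}

\begin{document}
\title[Topological independence]{Topological independence of elements in extensions of complete valued fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
An extension of complete valued fields has two topological transcendence degrees, one defined by independent sets and one by generating sets. We prove that they agree unless the second equals $\aleph_1$, and that the second is monotone for all cardinals. This answers questions of Temkin. In residue characteristic $0$ we show that the remaining case is independent of ZFC. Under Martin's Axiom for $\aleph_1$ the degrees always agree. Under Jensen's diamond principle, the lacunary series of MacLane--Schilling and Blaszczok--Kuhlmann yield an immediate extension for which they differ.
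\end{abstract}
\maketitle

\section{Introduction}
All valuations considered here are written additively, are real valued, and may be trivial. We write $vK$ and $Kv$ for the value group and the residue field of $K$. We work inside a large complete algebraically closed valued field, and call its complete algebraically closed subfields {\bf closed fields}. The smallest closed field containing a field $K$ and a set $S$ is denoted by $K\gen{S}$. The elements algebraic over $K(S)$ are dense in it. General references are \cite{EP} for valuations and \cite{J} for set theory.

A set $S$ is {\bf independent} over $K$ if $s\notin K\gen{S\setminus\{s\}}$ for all $s\in S$. For an extension $L|K$ of complete fields, put
\begin{align*}
\trc L|K&:=\sup\{|S|\;:\;S\subseteq L \text{ is independent over }K\},\\
\Trc L|K&:=\min\{|S|\;:\;S\subseteq L\subseteq K\gen{S}\}.
\end{align*}
For the trivial valuation, both are the transcendence degree. In general, the basic problem is how far they can differ. They were studied by Temkin \cite{T1} under the names top.tr.deg and Top.tr.deg, in connection with the types of points of Berkovich spaces. The second one underlies the dimension theory of diamonds \cite[Section 21]{Sc}.

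Temkin proved that $\trc\leq\Trc$, with equality when $\Trc$ is finite. In positive residue characteristic he gave an extension with $\trc=1$ and $\Trc$ infinite \cite[Section 5]{T1}. It rests on the non-surjective endomorphisms of Matignon and Reversat \cite{MR}; see also \cite{KT}. He left open whether $\Trc$ is monotone, a question also raised by Scholze \cite[Question 21.4]{Sc}. In \cite{T2} he settled it for finite $\Trc$, and in degree one he parametrized the closed intermediate fields by their distances from a generator. For infinite degrees he asked the following \cite[Question 4.2.1]{T2}.
\sn
(i) If $\Trc L|K=\aleph_0$, can a chain of closed intermediate fields have uncountable cofinality?
\sn
(ii) If $\trc L|K=\aleph_0$, how large can $\Trc L|K$ be? Can it exceed $\aleph_1$?
\sn
(iii) Is $\aleph_1\leq\trc L|K<\Trc L|K$ possible?
\sn
Our first two theorems answer these questions in all characteristics.

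\begin{theorem}\label{MT}
Take an extension $L|K$ of complete valued fields. If $\Trc L|K\neq\aleph_1$, then $\trc L|K=\Trc L|K$.
\end{theorem}

\begin{theorem}\label{mono}
Take an extension $L|K$ of complete valued fields.
\sn
a) For complete fields $K\subseteq K'\subseteq L'\subseteq L$ we have $\Trc L'|K'\leq\Trc L|K$.
\sn
b) Every chain of closed fields between $K$ and $K\gen{L}$ has cofinality at most $\aleph_0+\Trc L|K$. If $\Trc L|K\leq\aleph_0$, then every such chain embeds in $(\R,<)$.
\end{theorem}

For finite $\Trc L|K$, the equality and the monotonicity are Temkin's results quoted above. Theorem~\ref{MT} shows that his example has $\Trc=\aleph_1$, so the exception cannot be removed.

\begin{corollary}\label{answers}
Questions {\rm(i)} and {\rm(iii)} have negative answers. In {\rm(ii)}, the largest possible value is $\aleph_1$, and it is attained.
\end{corollary}

It remains to discuss $\Trc L|K=\aleph_1$ in residue characteristic $0$, where Temkin's example is not available. There he identifies the two degrees with analogous invariants of the Banach space of completed differentials. He suggests that these invariants agree for every non-archimedean Banach space \cite[Section 4]{T1}. This would give $\trc=\Trc$ without exception in residue characteristic $0$. We show that this equality is undecidable.

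\begin{theorem}\label{diamond}
Assume $\diamondsuit$. Take a nontrivially valued closed field $K$ of residue characteristic $0$ with a countable dense subset. Then there is a closed field $L$, immediate over $K$, with
\[
\trc L|K=\aleph_0\quad\text{and}\quad\Trc L|K=\aleph_1 .
\]
Moreover, $\Trc M|K\leq\aleph_0$ for every closed field $M$ with $K\subseteq M\subsetneq L$.
\end{theorem}

For example, $K$ can be the completed algebraic closure of $\Q((t))$.

\begin{theorem}\label{martin}
Assume $\MA$. Then $\trc L|K=\Trc L|K$ for every extension of complete valued fields of residue characteristic $0$.
\end{theorem}

Each of $\diamondsuit$ and $\MA$ is consistent with ZFC if ZFC is consistent. Hence the conclusion of Theorem~\ref{martin} is independent of ZFC.

Temkin also asks whether $\trc$ is subadditive \cite[Section 2]{T1}. We obtain this up to one case.

\begin{corollary}\label{subadd}
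For complete fields $K\subseteq L\subseteq F$ we have
\[
\trc F|K\leq\trc F|L+\trc L|K,
\]
except possibly when the left side is $\aleph_1$ and the right side is $\aleph_0$. Under $\MA$ there is no exception in residue characteristic $0$.
\end{corollary}

We do not know whether the exceptional case can occur.

Our constructions use the method of Blaszczok and Kuhlmann \cite{BK}, which refines that of MacLane and Schilling \cite{MS}. The terms of a series are chosen one at a time, in such a way that Taylor expansion at a partial sum decides a prescribed polynomial condition, whatever the tail may be. In \cite{BK} this makes pseudo limits algebraically independent. Here it produces generators (Proposition~\ref{generators}), and pseudo limits whose polynomial values stay away from prescribed subfields (Lemma~\ref{series}). These constructions are combined with an exchange property for distances (Lemma~\ref{exchange}), which builds on the perturbation arguments of \cite{T1}.

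The pressing down argument for Theorem~\ref{MT} follows the extraction of independent sequences in stability theory. Theorems~\ref{diamond} and~\ref{martin} are modelled on results for real Banach spaces. Shelah \cite{Sh} used $\diamondsuit$ to build a nonseparable space without uncountable biorthogonal systems, and Todor\v{c}evi\'c \cite{To} excluded such spaces under Martin's Maximum. We do not use their results.

\section{Preliminaries}
\subsection{Distances}
For an element $z$ and a nonempty set $B$, put
\[
\dist(z,B):=\sup_{b\in B}v(z-b)\in\R\cup\{\infty\}.
\]
Thus a larger value means a better approximation. If $B$ is a closed field, then $\dist(z,B)=\infty$ exactly when $z\in B$. We will use two facts repeatedly.
\sn
{\bf (D1)} If $v(z-z')>\dist(z,B)$, then $v(z-b)=v(z'-b)$ for all $b\in B$. Hence $z$ and $z'$ have the same distance from every nonempty subset of $B$.
\sn
{\bf (D2)} $\dist(z,K\gen{S})$ is the supremum of $\dist(z,K\gen{U})$ over the finite sets $U\subseteq S$. Hence it equals $\dist(z,K\gen{S_0})$ for some countable $S_0\subseteq S$.
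\sn
The next lemma is a variant of the perturbation argument in \cite[Section 3]{T1}.

\begin{lemma}\label{perturb}
Take an extension $L|K$ with $d=\trc L|K$ finite, a finite set $T$, and a set $S$ independent over $K$. Assume that for each $s\in S$ there is $s'\in K\gen{L\cup T}$ with
\[
v(s-s')>\dist(s,K\gen{S\setminus\{s\}}).
\]
Then $|S|\leq d+|T|$. In particular, independent subsets of $K\gen{T}$ have at most $|T|$ elements.
\end{lemma}
\begin{proof}
We may assume that $S$ is finite. By density we may take all $s'$ in $K\gen{U\cup T}$ for a finite $U\subseteq L$. Discarding dependent elements of $U$, we get $|U|\leq d$. By density again, we may take all $s'$ algebraic over $K(U\cup T)$.

Fix $s\in S$ and put $B=K\gen{S\setminus\{s\}}$. Polynomials over $B$ split into linear factors. So by (D1), $s\mapsto s'$ defines an isometric $B$-isomorphism $B(s)\to B(s')$. It extends to an isometric isomorphism $B\gen{s}\to B\gen{s'}$. Therefore, replacing $s$ by $s'$ preserves independence, as well as the distance of each element from the closed field generated by the others.

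Replacing the elements one at a time, we find that the $s'$ are distinct and independent. In particular they are algebraically independent over $K$, so $|S|\leq|U\cup T|$.
\end{proof}

\subsection{Taylor expansion}
For a polynomial $f$, we define $f^{[i]}$ by
\[
f(u+X)=\sum_i f^{[i]}(u)X^i .
\]

\begin{lemma}\label{cont}
Take a tuple $x=(x_1,\dots,x_d)$, an element $a\in K\gen{x}$ and $\gamma\in\R$. There is $\beta\in\R$ such that $\dist(a,K\gen{x'})\geq\gamma$ whenever $v(x_i'-x_i)\geq\beta$ for all $i$.
\end{lemma}
\begin{proof}
Choose $a'$ algebraic over $K(x)$ with $v(a-a')\geq\gamma$. Choose $P\in K[X_1,\dots,X_d,Y]$ with $P(x,a')=0$, of degree $n\geq1$ in $Y$, whose leading coefficient $Q$ in $Y$ satisfies $Q(x)\neq0$. For large $\beta$, Taylor expansion at $x$ gives $vQ(x')=vQ(x)$ and $vP(x',a')\geq vQ(x)+n\gamma$. Hence some root $a''$ of $P(x',Y)$ satisfies $v(a'-a'')\geq\gamma$.
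\end{proof}

\subsection{Differentials in residue characteristic $0$}\label{sectdiff}
Take a closed field $F\supseteq K$ of residue characteristic $0$. For $\omega\in\Omega_{F|K}$, let $v\omega$ be the supremum of $\min_i v(c_if_i)$ over all representations $\omega=\sum_i c_i\,df_i$. This is the K\"ahler seminorm used in \cite{T1}, written additively. It is ultrametric, $v(c\omega)=vc+v\omega$, and $v(df)\geq vf$. Distances in $\Omega_{F|K}$ are defined as above.

If $b$ is algebraic over $K(S)$, then $db$ lies in the $F$-span $F\,dS$ of $dS$. Since $v(dz-db)\geq v(z-b)$, we obtain for $S\subseteq F$:
\begin{equation}\label{dclosure}
z\in K\gen{S}\quad\Longrightarrow\quad\dist(dz,F\,dS)=\infty .
\end{equation}
We need a quantitative converse, closely related to \cite[Section 4]{T1}.

\begin{lemma}\label{kaehler}
If $B$ is a closed field between $K$ and $F$, and $y\in F\setminus B$, then $\dist(dy,F\,dB)\leq\dist(y,B)$.
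\end{lemma}
\begin{proof}
Say that a derivation $D:E\to F$ on a subfield $E\subseteq F$ has \emph{bound} $c\in\R$ if $v(Df)\geq vf+c$ for all $f\in E$. Such a derivation extends by continuity to the completion of $E$, with the same bound.

We claim that for complete $E$, the extension of $D$ to a finite extension $E'$ also has bound $c$. By Hensel's Lemma, choose a unit $\zeta\in E'$ whose residue generates $E'v|Ev$ and which is a root of a monic lift $P$ of the minimal polynomial of that residue. As $P'(\zeta)$ is a unit, $v(D\zeta)\geq c$. The powers $\zeta^i$, $i<\deg P$, are valuation independent over $E$. So $D$ has bound $c$ on $E(\zeta)$.

Again by Hensel's Lemma, each value in $vE'$ is the value of some $\pi\in E'$ with $\pi^n\in E(\zeta)$ for some $n\geq1$. Then $v(D\pi/\pi)=v(D(\pi^n)/\pi^n)\geq c$. Choose one such $\pi$ for each coset of $vE$ in $vE'$. These elements are valuation independent over $E(\zeta)$, and they form a basis of $E'|E(\zeta)$ because there is no defect in residue characteristic $0$. This proves the claim.

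Now let $E$ be closed, let $D$ have bound $c$ on $E$, and take $z\in F\setminus E$ and $w\in F$ with
\begin{equation}\label{extcond}
v(w-Da)\geq v(z-a)+c\quad\text{for all }a\in E .
\end{equation}
Setting $Dz=w$ gives a derivation with bound $c$ on $E(z)$, as one sees by taking logarithmic derivatives of linear factors. By the above, it extends to $E\gen{z}$ with bound $c$. For any $\varepsilon>0$ we can satisfy (\ref{extcond}) with $c-\varepsilon$ in place of $c$: take $w=Da_0$, where $a_0\in E$ and $v(z-a_0)\geq\dist(z,E)-\varepsilon$.

Suppose that $dy-\omega=\sum_{i=1}^m c_i\,df_i$ with $\omega\in F\,dB$. Start with $D=0$ on $B$ and put $Dy=1$. Then (\ref{extcond}) holds with $c=-\dist(y,B)$. Adjoin $f_1,\dots,f_m$ in turn, losing at most $\varepsilon$ each time, and finally extend $D$ to $F$ in any way. Then $1=\sum_i c_iDf_i$, whence
\[
\min_i v(c_if_i)\leq\dist(y,B)+m\varepsilon .
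\]
Let $\varepsilon$ tend to $0$.
\end{proof}

\subsection{Set theoretic tools}
Fodor's Lemma states that a function $f$ with $f(\alpha)<\alpha$, defined on a stationary subset of a regular uncountable cardinal, is constant on a stationary set.

The principle $\diamondsuit$ provides sets $I_\delta\subseteq\delta$, $\delta<\omega_1$, such that for every $I\subseteq\omega_1$ the set $\{\delta: I\cap\delta=I_\delta\}$ is stationary. It implies $2^{\aleph_0}=\aleph_1$.

The axiom $\MA$ states that in a partial order without uncountable antichains, any $\aleph_1$ dense sets are met by a filter.

\section{Independent sets and generating sets}
Here we prove Theorems~\ref{MT} and~\ref{mono}. The relation $z\in B\gen{t}\setminus B$ does not in general imply $t\in B\gen{z}$. The following substitute always holds.

\begin{lemma}\label{exchange}
Take a closed field $B$ and elements $z,t$. If $\dist(z,B\gen{t})>\dist(z,B)$, then $\dist(t,B\gen{z})>\dist(t,B)$.
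\end{lemma}
\begin{proof}
The assumption implies $z,t\notin B$. Choose $z'$ algebraic over $B(t)$ and $\varepsilon>0$ with $v(z-z')\geq\dist(z,B)+\varepsilon$. By (D1), $z'\notin B$. For each $b\in B$, the quotient $(z'-b)/(z-b)$ differs from $1$ by an element of value at least $\varepsilon$. Factoring into linear polynomials, we obtain
\begin{equation}\label{unif}
v(g(z')-g(z))\geq vg(z)+\varepsilon\quad\text{for all }g\in B[Z].
\end{equation}

Choose a nonzero $P\in B[Z,T]$ with $P(z',t)=0$. As $z'$ and $z$ are transcendental over $B$, its degree $n$ in $T$ is positive, and
\[
P(z,T)=c\prod_{i=1}^n(T-t_i)\quad\text{with }c\neq0\text{ and }t_i\in B\gen{z}.
\]
Take any $b\in B$, put $\gamma=v(t-b)$, and write $P=\sum_jP_j(Z)(T-b)^j$. By (\ref{unif}) and the multiplicativity of the Gau\ss{} valuation,
\begin{align*}
vc+\sum_i v(t-t_i)&=v\bigl(P(z,t)-P(z',t)\bigr)\\
&\geq\varepsilon+\min_j\,(vP_j(z)+j\gamma)\\
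&=\varepsilon+vc+\sum_i\min\{\gamma,v(b-t_i)\}.
\end{align*}
Here $\min\{\gamma,v(b-t_i)\}=\min\{\gamma,v(t-t_i)\}$. So $v(t-t_i)\geq\gamma+\varepsilon/n$ for some $i$. Since $\varepsilon$ and $n$ do not depend on $b$, it follows that
\[
\dist(t,B\gen{z})\geq\dist(t,B)+\varepsilon/n .\qedhere
\]
\end{proof}

\begin{corollary}\label{reflect}
Take sets $A_0\subseteq A$ and $T$ such that
\begin{equation}\label{refl}
\dist(t,K\gen{A_0\cup U})=\dist(t,K\gen{A\cup U})
\end{equation}
for all $t\in T$ and all finite $U\subseteq T$. Then for all $y\in A$,
\[
\dist(y,K\gen{A_0\cup T})=\dist(y,K\gen{A_0}).
\]
\end{corollary}
\begin{proof}
Otherwise, by (D2) there are a finite $U\subseteq T$ and $t\in T$ such that $\dist(y,B\gen{t})>\dist(y,B)$ for $B=K\gen{A_0\cup U}$. Lemma~\ref{exchange} gives $\dist(t,B\gen{y})>\dist(t,B)$. This contradicts (\ref{refl}).
\end{proof}

\begin{corollary}\label{fewgen}
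If $A\subseteq K\gen{T}$, then $A\subseteq K\gen{A_0}$ for some $A_0\subseteq A$ with $|A_0|\leq|T|+\aleph_0$.
\end{corollary}
\begin{proof}
By (D2), countably many elements of $A$ suffice to achieve (\ref{refl}) for a given pair $(t,U)$. Let $A_0$ collect these elements for all pairs. Then Corollary~\ref{reflect} gives $\dist(y,K\gen{A_0})=\infty$ for all $y\in A$.
\end{proof}

If $A$ is independent, then necessarily $A_0=A$. Together with Lemma~\ref{perturb}, this recovers Temkin's inequality $\trc\leq\Trc$.

The next proposition compresses countably many generators into finitely many lacunary series. It is close to the results of \cite{T2}; we include the short proof.

\begin{proposition}\label{generators}
If $\Trc L|K\leq\aleph_0$ and $d=\trc L|K$ is finite, then $\Trc L|K=d$.
\end{proposition}
\begin{proof}
The assertion is clear if $d=0$ or $v$ is trivial on $L$. Otherwise choose $\pi\in L$ with $0<v\pi<\infty$, and $a_1,a_2,\ldots\in L$ with $L\subseteq K\gen{a_1,a_2,\ldots}$. We construct tuples $x^{(k)}\in L^d$ with
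\[
\pi,a_1,\dots,a_k\in K\gen{x^{(k)}},
\]
starting from $x^{(0)}=(\pi,\dots,\pi)$.

Suppose that $x=x^{(k)}$ is given. By Lemma~\ref{cont}, choose $\beta_k\geq k$, larger than the previous $\beta_j$, such that
\begin{equation}\label{keep}
\dist(a_j,K\gen{x'})\geq k\quad\text{if $j\leq k$ and $v(x_i'-x_i)\geq\beta_k$ for all $i$.}
\end{equation}
Put $a=a_{k+1}$. If $a\in K\gen{x}$, we set $x^{(k+1)}=x$.

Otherwise, since $\trc L|K=d$, there is an $i$ with $x_i\in B\gen{a}$, where $B=K\gen{x_j: j\neq i}$. Choose $N$ with $v(\pi^Na)\geq\beta_k$ and put $y=x_i+\pi^Na$. As $\pi\in B\gen{x_i}\subseteq B\gen{a}$ and $a\notin B\gen{x_i}$, we have $y\in B\gen{a}\setminus B\gen{x_i}$. By Lemma~\ref{perturb}, $\{x_i,y\}$ is not independent over $B$. Hence $x_i\in B\gen{y}$. It follows that $B\gen{y}$ also contains $\pi$, and therefore $a$. We obtain $x^{(k+1)}$ by replacing $x_i$ with $y$.

The tuples converge to some $x'\in L^d$ with $v(x_i'-x_i^{(k)})\geq\beta_k$ for all $i,k$. By (\ref{keep}), every $a_j$ lies in $K\gen{x'}$.
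\end{proof}

\mn
{\bf Proof of Theorem~\ref{MT}:}
\sn
Put $\kappa=\Trc L|K$. We have to show that $\trc L|K\geq\kappa$.

In the \underline{countable case} $\kappa\leq\aleph_0$, either $\trc L|K$ is infinite and there is nothing to prove, or Proposition~\ref{generators} applies.

In the \underline{large case} $\kappa\geq\aleph_2$, it suffices to find an independent set of cardinality $\lambda$ for each regular $\lambda$ with $\aleph_2\leq\lambda\leq\kappa$. As $\lambda\leq\kappa$, we can choose elements $x_\alpha\in L$, $\alpha<\lambda$, with
\[
x_\alpha\notin N_\alpha:=K\gen{x_\beta:\beta<\alpha}.
\]
If $\alpha$ has cofinality $\omega_1$, then (D2) gives $\beta<\alpha$ with $\dist(x_\alpha,N_\alpha)=\dist(x_\alpha,N_\beta)$. These $\alpha$ form a stationary subset of $\lambda$. By Fodor's Lemma, one $\beta$ serves for all $\alpha$ in a set $E$ of cardinality $\lambda$. Put $B=N_\beta$.

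We claim that for $\alpha\in E$ and finite $U\subseteq E\setminus\{\alpha\}$,
\begin{equation}\label{indep}
\dist(x_\alpha,B\gen{x_\xi:\xi\in U})=\dist(x_\alpha,B).
\end{equation}
We use induction on $|U|$. If $U\subseteq\alpha$, the field on the left lies between $B$ and $N_\alpha$, and we are done. Otherwise let $\gamma=\max U>\alpha$ and $B'=B\gen{x_\xi:\xi\in U\setminus\{\gamma\}}$. Both $B'$ and $B'\gen{x_\alpha}$ lie between $B$ and $N_\gamma$. So $x_\gamma$ has the same distance from both. By Lemma~\ref{exchange},
\[
\dist(x_\alpha,B'\gen{x_\gamma})=\dist(x_\alpha,B'),
\]
and the induction hypothesis yields (\ref{indep}).

The right side of (\ref{indep}) is finite. By (D2), $\{x_\alpha:\alpha\in E\}$ is independent over $B$, hence over $K$. \qed

\mn
{\bf Proof of Theorem~\ref{mono}:}
\sn
Choose $T$ with $L\subseteq K\gen{T}$ and $|T|=\Trc L|K$.

a) We have $L'\subseteq K'\gen{T}$. Corollary~\ref{fewgen} gives $\Trc L'|K'\leq|T|+\aleph_0$, which settles the case of infinite $T$. For finite $T$, apply Lemma~\ref{perturb} and Proposition~\ref{generators}.

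b) Let $A$ be the union of the chain, and take $A_0$ from Corollary~\ref{fewgen}. For each element of $A_0$, select a member of the chain containing it. If the selected members are not cofinal, then some member contains $A_0$. That member contains $A$ and is therefore the largest one. This proves the first assertion.

If $T$ is countable, enumerate the pairs $(t_n,U_n)$ with $t_n\in T$ and $U_n\subseteq T$ finite. For closed fields $M$ between $K$ and $K\gen{L}$, put
\[
\Phi(M)=\sum_n2^{-n}\arctan\dist(t_n,M\gen{U_n}),
\]
where $\arctan\infty=\pi/2$. The function $\Phi$ is increasing. If $M\subseteq M'$ and $\Phi(M)=\Phi(M')$, then Corollary~\ref{reflect} with $A_0=M$ and $A=M'$ gives $M=M'$. So $\Phi$ is strictly increasing. \qed

\mn
{\bf Proof of Corollary~\ref{answers}:}
\sn
It only remains to show that $\aleph_1$ is attained in (ii). Take Temkin's extension $L|K$ with $\trc L|K=1$ and $\Trc L|K$ infinite. By Theorem~\ref{MT}, $\Trc L|K=\aleph_1$. Put $F=L\gen{t_1,t_2,\ldots}$, where the $t_i$ have value $0$ and their residues are algebraically independent over $Lv$. The $t_i$ are independent over $K$, and $\Trc F|K\geq\aleph_1$ by Theorem~\ref{mono}.

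Take any $S\subseteq F$ independent over $K$. Each $s\in S$ has an approximation $s'$ as in Lemma~\ref{perturb} in some $L\gen{t_1,\dots,t_n}$. By that lemma, each $n$ occurs for at most $n+1$ elements $s$. So $S$ is countable. Hence $\trc F|K=\aleph_0$, and $\Trc F|K=\aleph_1$ by Theorem~\ref{MT}. \qed

\section{Extensions of residue characteristic $0$}
\subsection{An immediate extension with different degrees}
Fix $K$ as in Theorem~\ref{diamond}, and scale $v$ so that $\Q\subseteq vK$. Let $C$ be a maximal immediate extension of $K$. It is a closed field, and every nest of balls in $C$ has a common point \cite{Ka}. Since $vK$ and $Kv$ are countable, $|C|\leq2^{\aleph_0}$ by Krull's bound \cite{Kr}. The following lemma needs no set theoretic hypothesis.

\begin{lemma}\label{series}
Take a closed field $E$ with $K\subseteq E\subseteq C$ that has a countable dense subset. Take a countable family $\mathcal B$ of closed fields $B$ with $K\subseteq B\subsetneq E$. Then there is $x\in C\setminus E$ such that $E\gen{x}$ has a countable dense subset and
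\[
\dist(y,B)<\dist(y,E)\quad\text{for all $B\in\mathcal B$ and $y\in E\gen{x}\setminus E$.}
\]
\end{lemma}
\begin{proof}
We add the set $\{0\}$ to $\mathcal B$. First we observe that for $B\in\mathcal B$, $\rho\in\R$ and $\eta>0$, there is $r\in E$ with
\begin{equation}\label{far}
vr\geq\rho\quad\text{and}\quad\dist(r,B)<\rho+\eta .
\end{equation}
For $B=\{0\}$ this holds because $vK$ is dense in $\R$. Otherwise, take $e\in E\setminus B$ and $b\in B$ with $v(e-b)>\dist(e,B)-\eta/2$. Then put $r=c(e-b)$, with $c\in K$ chosen so that $\rho\leq vr<\rho+\eta/2$.

Let $E_0$ be a countable dense subfield of $E$. Enumerate all pairs $(f,B)$ with $f\in E_0[X]$ nonconstant and $B\in\mathcal B$. Put $\gamma_n=1-2^{-n}$. We choose terms $a_n\in E$ with $va_n\geq\gamma_n$, and write
\[
u_n=\sum_{j<n}a_j,\qquad D_n=\{z\in C: v(z-u_n)\geq\gamma_n\}.
\]

Suppose that $u_n$ is known and $(f,B)$ is the $n$-th pair. Put
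\[
\rho=\min_{i\geq1}\,\bigl(vf^{[i]}(u_n)+i\gamma_n\bigr),\qquad\eta=\gamma_{n+1}-\gamma_n ,
\]
and take $r$ as in (\ref{far}). As $B$ is an additive group, one of the two elements $w=f(u_n)$ and $w=f(u_n)+r$ satisfies $\dist(w,B)<\rho+\eta$. For this $w$, the constant term of $f(u_n+X)-w$ has value at least $\rho$. By the Newton polygon, this polynomial has a root $a_n\in E$ with $va_n\geq\gamma_n$. So $f(u_{n+1})=w$.

Taylor expansion at $u_n$ shows that $vf^{[i]}(u_{n+1})+i\gamma_n\geq\rho$ for all $i\geq1$. Taylor expansion at $u_{n+1}$ then gives $v(f(z)-w)\geq\rho+\eta$ for all $z\in D_{n+1}$. By (D1),
\begin{equation}\label{decided}
\dist(f(z),B)<\rho+\eta\leq\dist(f(z),E)\quad\text{for all }z\in D_{n+1}.
\end{equation}

The balls $D_n$ are nested. Let $x\in C$ be a common point. If $x$ were in $E$, then some $e\in E_0$ with $v(x-e)\geq1$ would also lie in all $D_n$. This contradicts (\ref{decided}) for the pair $(X-e,\{0\})$ and $z=e$. Hence $x\notin E$.

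Next we show that $E_0[x]$ is dense in $E\gen{x}$. The extension $E(x)|E$ is immediate. So for $b\in E$ there is $a\in E$ with $v(x-a)>v(x-b)=v(a-b)$. Expanding $1/(x-b)$ as a geometric series in $(x-a)/(a-b)$, we see that $E[x]$, and hence $E_0[x]$, is dense in $E(x)$. The completion of $E(x)$ is henselian, with divisible value group and algebraically closed residue field of characteristic $0$. It is therefore algebraically closed, and so equals $E\gen{x}$.

Finally, for $y\in E\gen{x}\setminus E$, choose $f\in E_0[X]$ with $v(y-f(x))>\dist(y,E)$. Then $f$ is nonconstant. By (D1), $y$ and $f(x)$ have the same distances from $E$ and from each $B\in\mathcal B$. So the assertion follows from (\ref{decided}).
\end{proof}

\mn
{\bf Proof of Theorem~\ref{diamond}:}
\sn
As $2^{\aleph_0}=\aleph_1$, we can write $C=\{z_\xi:\xi<\omega_1\}$. Take the sets $I_\delta$ provided by $\diamondsuit$ and put $B_\delta=K\gen{z_\xi:\xi\in I_\delta}$.

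We choose $x_\beta$, $\beta<\omega_1$, by recursion, and write $L_\beta=K\gen{x_\alpha:\alpha<\beta}$. By induction, $L_\beta$ has a countable dense subset. We obtain $x_\beta$ from Lemma~\ref{series}, applied to $E=L_\beta$ and the family of those $B_\delta$, $\delta\leq\beta$, that are proper subfields of $L_\beta$.

Let $L$ be the union of all $L_\beta$. Every countable subset of $L$ lies in some $L_\beta\neq L$. Hence $L$ is a closed field and $\Trc L|K=\aleph_1$.

Take a closed field $M$ with $K\subseteq M\subsetneq L$. Put
\[
I=\{\xi: z_\xi\in M\},\qquad A_\delta=\{z_\xi:\xi\in I\cap\delta\}.
\]
By (D2) and the usual closure argument, there is a closed unbounded set of $\delta<\omega_1$ such that:
\sn
1) $A_\delta\subseteq L_\delta$ and $L_\delta\not\subseteq M$;
\sn
2) condition (\ref{refl}) holds for $A_0=A_\delta$, $A=M$ and $T=\{x_\alpha:\alpha<\delta\}$.
\sn
Choose such a $\delta$ with $I\cap\delta=I_\delta$. Then $B_\delta=K\gen{A_\delta}$ is contained in $M$ and is a proper subfield of $L_\delta$. By Corollary~\ref{reflect},
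\begin{equation}\label{same}
\dist(y,B_\delta)=\dist(y,L_\delta)\quad\text{for all }y\in M .
\end{equation}

Suppose that some $y\in M$ is not in $L_\delta$. There is a least ordinal $\gamma$ with $\dist(y,L_\gamma)>\dist(y,L_\delta)$. By (D2), $\gamma=\beta+1$ for some $\beta\geq\delta$. Choose $y'\in L_{\beta+1}$ with
\[
v(y-y')>\dist(y,L_\beta)=\dist(y,L_\delta).
\]
By (D1) and (\ref{same}), $y'\notin L_\beta$ and $\dist(y',B_\delta)=\dist(y',L_\beta)$. This contradicts the choice of $x_\beta$. Hence $M\subseteq L_\delta$, and $\Trc M|K\leq\aleph_0$ by Theorem~\ref{mono}.

If $S\subseteq L$ is independent and $s\in S$, we can apply this to $M=K\gen{S\setminus\{s\}}$. We find that $S$ is countable.

Conversely, take $n\in\N$. By Lemma~\ref{kaehler}, every nontrivial linear combination of $dx_0,\dots,dx_n$ in $\Omega_{L|K}$ has finite value. So they form a basis of a normed space over the complete field $L$. Subspaces of such a finite dimensional space are closed. By (\ref{dclosure}), $x_0,\dots,x_n$ are independent. Thus $\trc L|K=\aleph_0$. \qed

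\subsection{Equality under Martin's Axiom}
We first prove a statement about normed spaces over an arbitrary valued field $F$.

Let $V$ be an $F$-vector space with an ultrametric function $v:V\to\R\cup\{\infty\}$ such that $v(cx)=vc+vx$. Let $(e_\alpha)_{\alpha<\omega_1}$ be a basis of $V$. For $W\subseteq\omega_1$, we write $V_W$ for the span of the $e_\beta$, $\beta\in W$. In particular, $V_\alpha$ is spanned by the $e_\beta$ with $\beta<\alpha$.

\begin{proposition}\label{normed}
Assume $\MA$. Suppose that $\rho_\alpha:=\dist(e_\alpha,V_\alpha)$ is finite for all $\alpha<\omega_1$. For all $\alpha$ and $n\geq1$, take $y_{\alpha,n}\in e_\alpha+V_\alpha$ with $vy_{\alpha,n}\geq\rho_\alpha-1/n$. Then there are an uncountable $X\subseteq\omega_1$ and integers $n(\alpha)$, $\alpha\in X$, such that each $y_{\alpha,n(\alpha)}$ has distance at most $\rho_\alpha+1$ from the span of the others.
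\end{proposition}
\begin{proof}
If $y\in e_\alpha+V_\alpha$ and $vy\geq\rho_\alpha-\varepsilon$ with $\varepsilon>0$, then
\begin{equation}\label{orth}
v(x+cy)\leq vx+\varepsilon\quad\text{for all $x\in V_\alpha$ and $c\in F$.}
\end{equation}
Indeed, for $c\neq0$ we have $v(x+cy)\leq vc+\rho_\alpha\leq v(cy)+\varepsilon$, and $x=(x+cy)-cy$.

\sn
\underline{The partial order.} Call $\nu:V\to\R\cup\{\infty\}$ a \emph{gauge} if $\nu\geq v$ and $\nu(x-x')\geq\min\{\nu(x),\nu(x')\}$ for all $x,x'$. For finite $W\subseteq\omega_1$, the function $\nu_W=\dist(\,\cdot\,,V_W)$ is a gauge, and $\nu_\emptyset=v$. If $\mu,\nu$ are gauges, then so are $\min\{\mu,\nu\}$, $\nu+\varepsilon$ for rational $\varepsilon\geq0$, and
\[
(\mu*_W\nu)(x):=\sup_{w\in V_W}\min\{\mu(x-w),\nu(w)\}.
\]
Note that $\nu*_W\nu=\nu$.

Let $\mathcal N_\alpha$ be the set of gauges obtained from the $\nu_W$ by these three operations, using only finite sets $W\subseteq\alpha$. The sets $\mathcal N_\alpha$ are countable and increasing, and $\mathcal N_\delta=\bigcup_{\alpha<\delta}\mathcal N_\alpha$ for limit $\delta$.

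Let $p$ be a finite partial function from $\omega_1$ to the positive integers. Write $Y_p(\alpha,\beta)$ for the span of the $y_{\gamma,p(\gamma)}$ with $\gamma\in\dom p$ and $\alpha\leq\gamma<\beta$. A family of gauges $\mu_\alpha\in\mathcal N_\alpha$, indexed by an interval of $\omega_1$, is \emph{admissible} for $p$ if
\begin{equation}\label{adm}
\mu_\beta(x+y)\leq\mu_\alpha(x)\quad\text{for all $\alpha<\beta$, $x\in V_\alpha$, $y\in Y_p(\alpha,\beta)$.}
\end{equation}
If one interval ends where another begins, then admissible families on them that agree at this point combine to an admissible family.

A \emph{witness} for $p$ with \emph{slack} $\eta\in\Q\cap(0,1]$ is an admissible family $(\mu_\alpha)_{\alpha<\omega_1}$ such that
\begin{equation}\label{slack}
\mu_{\alpha+1}(e_\alpha+x)\leq\rho_\alpha+1-\eta\quad\text{for all $\alpha\in\dom p$, $x\in V_\alpha$.}
\end{equation}
Let $\mathbb P$ be the set of all $p$ that have a witness, ordered by reverse inclusion. It contains the empty function, with witness constantly $v$.

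\sn
\underline{Step 1: extending a condition.} Let $p$ have a witness $(\mu_\beta)$ with slack $\eta$. Take $\alpha$ above all elements of $\dom p$, and $n$ with $1/n<\eta$. Use the gauges $\mu_\beta+1/n$ for $\beta\leq\alpha$, and $v$ for $\beta>\alpha$. By (\ref{orth}) and $v\leq\mu_\alpha$, they form a witness for $p\cup\{(\alpha,n)\}$ with slack $\eta-1/n$.

\sn
\underline{Step 2: improving a witness.} We show that for $p\in\mathbb P$, $\delta<\omega_1$ and rational $\varepsilon>0$, any witness can be changed, without changing its slack, so that
\begin{equation}\label{small}
\mu_\delta\leq\nu_W+\varepsilon\quad\text{for some finite }W\subseteq\delta .
\end{equation}
We first prove the following claim by induction on $\beta\geq\delta$.

\emph{For finite $W\subseteq\beta$ and rational $\varepsilon_0\geq0$, $\varepsilon>0$, there is an admissible family $(\lambda_\alpha)_{\delta\leq\alpha\leq\beta}$ with $\lambda_\beta=\nu_W+\varepsilon_0$ and $\lambda_\delta\leq\nu_{W'}+\varepsilon_0+\varepsilon$ for some finite $W'\subseteq\delta$.}

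Put $U=W\cup(\beta\cap\dom p)$. If $U\subseteq\delta$, the constant family works. Otherwise let $\gamma=\max U$, and put $\lambda_\alpha=\nu_W+\varepsilon_0$ for $\gamma<\alpha\leq\beta$. Choose $y\in e_\gamma+V_\gamma$ with $vy\geq\rho_\gamma-\varepsilon/2$, and a finite $W_1\subseteq\gamma$ with
\[
V_W+Y_p(\gamma,\beta)\subseteq V_{W_1}+Fy .
\]
By (\ref{orth}), $\nu_W(x+y')\leq\nu_{W_1}(x)+\varepsilon/2$ for all $x\in V_\gamma$ and $y'\in Y_p(\gamma,\beta)$. So we may put $\lambda_\gamma=\nu_{W_1}+\varepsilon_0+\varepsilon/2$. The induction hypothesis for $\gamma$, with $\varepsilon/2$ in place of $\varepsilon$, completes the proof of the claim.

Apply the claim with $\beta$ above $\dom p$, $W=\emptyset$ and $\varepsilon_0=0$, and put $\lambda_\alpha=v$ for $\alpha>\beta$. For all $\alpha\geq\delta$, replace $\mu_\alpha$ by $\min\{\mu_\alpha,\lambda_\alpha\}$. This preserves (\ref{adm}) and (\ref{slack}), and achieves (\ref{small}).

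\sn
\underline{Step 3: there is no uncountable antichain.} Take conditions $p_\delta$, indexed by the countable limit ordinals $\delta$. Give $p_\delta$ a witness, with slack $\eta$ say, that satisfies (\ref{small}) at $\delta$ with $\varepsilon=\eta/2$. Record the following data: the restriction of $p_\delta$ to $\delta$, the number $\eta$, the set $W$, and the gauge at $\delta$.

For some $\beta<\delta$, the finite sets involved are contained in $\beta$ and the gauge lies in $\mathcal N_\beta$. For each $\beta$ there are only countably many such data. By Fodor's Lemma, we find $\delta<\delta'$ with the same data and with $\dom p_\delta\subseteq\delta'$.

Write $p=p_\delta$ and $p'=p_{\delta'}$, with witnesses $(\mu_\alpha)$ and $(\mu'_\alpha)$, and put $\nu=\mu_\delta=\mu'_{\delta'}$. Then $q=p\cup p'$ is a function. It agrees with $p$ below $\delta'$, and with $p'$ from $\delta'$ on. We show that $q\in\mathbb P$.

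First,
\begin{equation}\label{split}
\nu\leq(v*_W\nu)+\varepsilon .
\end{equation}
Indeed, if $c\in\R$ and $\nu(z)>c$, then (\ref{small}) gives $w\in V_W$ with $v(z-w)>c-\varepsilon$. It follows that $\nu(w)\geq\min\{\nu(z),v(z-w)\}>c-\varepsilon$.

Now define gauges $\lambda_\alpha\in\mathcal N_\alpha$ by
\[
\lambda_\alpha=\begin{cases}
\mu_\alpha+\varepsilon&\text{if }\alpha\leq\delta,\\
(\mu_\alpha*_W\nu)+\varepsilon&\text{if }\delta\leq\alpha<\delta',\\
\mu'_\alpha&\text{if }\delta'\leq\alpha .
\end{cases}
\]
The two definitions at $\delta$ agree because $\nu*_W\nu=\nu$. The family is admissible for $q$ up to $\delta$, and from $\delta'$ on.

For $\delta\leq\alpha<\beta\leq\delta'$ we have $V_W\subseteq V_\alpha$. So (\ref{adm}) gives
\[
(\mu_\beta*_W\nu)(x+y)\leq(\mu_\alpha*_W\nu)(x)\quad\text{for $x\in V_\alpha$, $y\in Y_p(\alpha,\beta)$.}
\]
Moreover, $\lambda_{\delta'}=\nu\leq(\mu_{\delta'}*_W\nu)+\varepsilon$ by (\ref{split}). Hence the family is also admissible on $[\delta,\delta']$, and thus on all of $\omega_1$.

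Finally, for $\alpha\in\dom q$ with $\delta\leq\alpha<\delta'$, and for $x\in V_\alpha$,
\[
\lambda_{\alpha+1}(e_\alpha+x)\leq\sup_{w\in V_W}\mu_{\alpha+1}(e_\alpha+x-w)+\varepsilon\leq\rho_\alpha+1-\eta/2 .
\]
For the other $\alpha\in\dom q$, the same bound is immediate. So $(\lambda_\alpha)$ is a witness for $q$ with slack $\eta/2$.

\sn
\underline{Step 4: applying the axiom.} By Step 1, for each $\beta<\omega_1$ the conditions $p$ with $\dom p\not\subseteq\beta$ are dense. By Step 3 and $\MA$, some filter meets all these sets. Its union is a function $\alpha\mapsto n(\alpha)$ on an uncountable set $X$.

Take $\alpha\in X$ and a linear combination $z$ of the $y_{\gamma,n(\gamma)}$, $\gamma\in X\setminus\{\alpha\}$. The finitely many indices involved, including $\alpha$, lie in the domain of one condition $p$ of the filter. Let $(\mu_\beta)$ be a witness for $p$. Then
\[
y_{\alpha,n(\alpha)}-z=e_\alpha+x+y
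\]
with $x\in V_\alpha$ and $y\in Y_p(\alpha+1,\beta)$ for some $\beta>\alpha+1$. Therefore
\[
v(y_{\alpha,n(\alpha)}-z)\leq\mu_\beta(e_\alpha+x+y)\leq\mu_{\alpha+1}(e_\alpha+x)\leq\rho_\alpha+1 .\qedhere
\]
\end{proof}

\mn
{\bf Proof of Theorem~\ref{martin}:}
\sn
By Theorem~\ref{MT}, we may assume that $\Trc L|K=\aleph_1$. Choose $g_\alpha\in L$, $\alpha<\omega_1$, with
\[
g_\alpha\notin L_\alpha:=K\gen{g_\beta:\beta<\alpha}.
\]
Put $F=K\gen{L}$, and let $V\subseteq\Omega_{F|K}$ be the span of the $e_\alpha:=dg_\alpha$, valued as in Section~\ref{sectdiff}. By Lemma~\ref{kaehler},
\[
\rho_\alpha=\dist(e_\alpha,V_\alpha)\leq\dist(g_\alpha,L_\alpha)<\infty .
\]
In particular, the $e_\alpha$ form a basis of $V$.

For $n\geq1$, choose $a_{\alpha,n}$ algebraic over $K(g_\beta:\beta<\alpha)$ with
\[
v(g_\alpha-a_{\alpha,n})\geq\dist(g_\alpha,L_\alpha)-1/n .
\]
Since $L$ is complete, all conjugates of $a_{\alpha,n}$ over $L$ have these two properties. So does their average, because the residue characteristic is $0$. We may therefore take $a_{\alpha,n}\in L$.

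Put $y_{\alpha,n}=d(g_\alpha-a_{\alpha,n})$. Then $y_{\alpha,n}\in e_\alpha+V_\alpha$ and $vy_{\alpha,n}\geq\rho_\alpha-1/n$. Take $X$ and $n(\alpha)$ from Proposition~\ref{normed}. By (\ref{dclosure}), the elements $g_\alpha-a_{\alpha,n(\alpha)}$, $\alpha\in X$, form an uncountable subset of $L$ that is independent over $K$. \qed

\mn
{\bf Proof of Corollary~\ref{subadd}:}
\sn
Suppose first that the right side is finite, and take a finite $S\subseteq F$ independent over $K$. Discarding elements that are dependent over $L$, we find $T\subseteq S$ with $|T|\leq\trc F|L$ and $S\subseteq L\gen{T}$. Lemma~\ref{perturb} gives $|S|\leq\trc L|K+|T|$.

In general, taking the union of generating sets shows that
\[
\trc F|K\leq\Trc F|K\leq\Trc F|L+\Trc L|K .
\]
If the right side in the corollary is an infinite cardinal $\kappa$, then Theorem~\ref{MT} bounds the last sum by $\max\{\kappa,\aleph_1\}$. This proves the first assertion. The second follows from the same inequality and Theorem~\ref{martin}. \qed

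\end{document}
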